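\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\spn}{span}

\title[Ivrii's conjecture in all periods]{Ivrii's conjecture in all periods and dimensions for some classes of outer and symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

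\begin{abstract}
We prove Ivrii's conjecture for outer billiards, in every period and every even dimension, for smooth strongly convex tables whose boundary, at almost every point, either satisfies no algebraic differential equation or agrees to infinite order with a closed analytic strongly convex hypersurface. For tables glued from pieces of such hypersurfaces, we prove that the periodic points of both the outer and the symplectic billiard have Hausdorff codimension at least one. Two algebraic examples show that nonzero curvature cannot replace positive curvature.
\end{abstract}

\maketitle

\section{Introduction}

Ivrii \cite{Iv} established the two-term Weyl asymptotics for the eigenvalues of the Laplacian under a hypothesis on the billiard in the domain, and he conjectured that this hypothesis always holds.

\begin{conjecture}[Ivrii, 1980]
In a bounded Euclidean domain with smooth boundary, almost every billiard orbit is non-periodic.
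\end{conjecture}

Period 3 was settled by Rychlik \cite{Ry} in the plane and by Vorobets \cite{Vo} in all dimensions, and planar period 4 by Glutsyuk and Kudryashov \cite{GK}. All periods were treated by Vasiliev \cite{Va} for analytic strongly convex domains and by Petkov and Stojanov \cite{PS} for generic ones. A proof of the planar conjecture was recently posted in \cite{Pl}. We do not use it.

The same question is asked for outer and symplectic billiards, see \cite{Op}. For planar outer billiards, periods 3 and 4 are due to Genin and Tabachnikov \cite{GT} and to Tumanov and Zharnitsky \cite{TZ}. Orbits of types $(5,2)$ and $(6,2)$ were treated by Tumanov \cite{Tu}, and those of types $(2n+1,n)$ and $(2n,n-1)$ by Sharipova \cite{Sh}, whose paper is our starting point. In higher dimensions, period 3 was settled in \cite{Th1,Th2}. For symplectic billiards, periods 3 and 4 were treated by Albers and Tabachnikov \cite{AT} in the plane and in \cite{Sh} in all dimensions. Some of these results concern the weak form of the conjecture, that the periodic set has empty interior. Generic planar symplectic billiards are studied in \cite{BBG}.

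Here we put no restriction on the period, the winding number or the dimension. \emph{Strongly convex} means that the second fundamental form is positive definite. An \emph{analytic ovaloid} is a closed real-analytic strongly convex hypersurface. Let $X\subset\R^{2d}$ be a strongly convex body with $C^\infty$ boundary. Write $\partial X$ near a point $z$ as a graph $v=f(u)$ in affine coordinates. We say that $z$ is
\begin{itemize}
\item \emph{differentially algebraic} if the Taylor series of $f$ satisfies an equation $Q(u,f,\partial f,\dots,\partial^rf)=0$ for some $r$ and some nonzero real polynomial $Q$, and \emph{differentially transcendental} otherwise;
\item \emph{oval} if some analytic ovaloid has contact of infinite order with $\partial X$ at $z$.
\end{itemize}
The coordinates do not matter, because affine maps act birationally on jets. An orbit of a smooth map $F$ is \emph{absolutely periodic} if some iterate $F^n$, $n\ge1$, agrees with the identity to infinite order at its points.

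In Section 2 we prove the following theorem.

\begin{theorem}\label{main}
Let $X\subset\R^{2d}$ be a strongly convex body with $C^\infty$ boundary. For every absolutely periodic orbit of the outer billiard about $X$,
\begin{enumerate}
\item[(a)] all the tangency points are differentially algebraic, and
\item[(b)] at least one tangency point is not oval.
\end{enumerate}
If almost every point of $\partial X$ is differentially transcendental or oval, then the set of all periodic points has measure zero.
\end{theorem}

\begin{corollary}\label{line}
There is a convex body $B\subset\R^{2d}$, bounded by an analytic ovaloid arbitrarily close to the sphere, with the following property. For every strongly convex $X$ with $C^\infty$ boundary, the periodic points of the outer billiard about $X+\tau B$ have measure zero for all but countably many $\tau\ge0$.
\end{corollary}

Call a strictly convex body with $C^1$ boundary \emph{piecewise oval} if there are countably many analytic ovaloids such that each boundary point lies on one of them, with the same outer normal. Examples are the bodies
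\[
\Big\{x:\ q(x)+\sum_{k=1}^N\max(\ell_k(x),0)^{2r}\le1\Big\},
\]
where $q$ is a positive definite quadratic form and the $\ell_k$ are affine functions. They are of class $C^{2r-1}$, and for $r=1$ they are glued from pieces of ellipsoids.

\begin{theorem}\label{outerpieces}
The periodic points of the outer billiard about a piecewise oval body in $\R^{2d}$ form a set of Hausdorff dimension at most $2d-1$.
\end{theorem}

The ball shows that this bound is sharp. We also prove the conjecture for all smooth strongly convex Reinhardt domains (Proposition \ref{reinhardt}). In Section 3 we turn to symplectic billiards, whose phase space has dimension $4d-2$.

\begin{theorem}\label{sympl}
The periodic points of the symplectic billiard in a piecewise oval body in $\R^{2d}$ form a set of Hausdorff dimension at most $4d-3$. In a strongly convex body with $C^\infty$ boundary, every absolutely periodic symplectic billiard orbit has a vertex that is not oval.
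\end{theorem}

The first differential of the return map cannot give such results, since it can be the identity \cite{Sh}. For Theorem \ref{main}(a) we linearize the closing condition with K\"ahler differentials, following Johnson \cite{Jo}. We then isolate one reflection, much as in Abel's method for functional equations. For Theorem \ref{main}(b) and Theorems \ref{outerpieces} and \ref{sympl} we continue a family of periodic orbits until it degenerates, an idea used in \cite{GK}. Each glancing reflection then has a square-root singularity, as in Melrose \cite{Me}, and convexity gives all these singularities the same sign.

We do not settle the conjecture for all strongly convex tables. For outer billiards, Theorem \ref{main} leaves open the differentially algebraic pieces that do not close up to ovaloids, such as pieces of hyperboloids. Sections \ref{ex3} and \ref{ex8} give algebraic open families of periodic orbits with nowhere vanishing curvature, so a complete proof must use the sign of the curvature.

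\section{Ivrii's conjecture for outer billiards}

Let $J$ be the standard complex structure on $\R^{2d}$ and $\omega(\xi,\eta)=\langle J\xi,\eta\rangle$. Let $N_z$ be the outer unit normal at $z\in\partial X$. The outer billiard map is
\begin{equation}\label{law}
F:\ z-tJN_z\longmapsto z+tJN_z,\qquad z\in\partial X,\quad t>0.
\end{equation}
For a smooth strongly convex $X$, both maps $(z,t)\mapsto z\pm tJN_z$ are diffeomorphisms onto the exterior of $X$, and $F$ is symplectic \cite{Ta}. These maps are analytic if $\partial X$ is. They extend to proper continuous bijections for $t\ge0$. Hence $F$ extends to a homeomorphism of the closed exterior that fixes $\partial X$ pointwise.

\subsection{Differentially transcendental points}\label{trans}

We prove Theorem \ref{main}(a). Put $m=2d$. Suppose that an absolutely periodic orbit, of period $n$, has a differentially transcendental tangency point.

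Regard the vertices $x_j$ and the tangency points $z_j=(x_j+x_{j+1})/2$ of nearby orbits as functions of the initial point, and replace them by their Taylor series. Then $x_{j+n}=x_j$ for all $j\in\mathbb Z$. Let $\F$ be the fraction field of this ring of real formal power series.

Near the $j$-th tangency point choose unitary coordinates $(u,v)\in\R^{m-1}\times\R$ in which $X$ is $\{v\le f_j(u)\}$. Write $z_j=(u_j,f_j(u_j))$ and $\nu_j=J(-\nabla f_j(u_j),1)$. Then
\begin{equation}\label{formal}
x_j=z_j-t_j\nu_j,\qquad x_{j+1}=z_j+t_j\nu_j,
\end{equation}
where $t_j$ has positive constant term. Each of $x_j$ and $y_j=(u_j,t_j)$ is a formal coordinate system. Put $D_j=\partial/\partial t_j$, in the coordinates $y_j$.

Let $L_j\subset\F$ be the field generated over $\R$ by $y_j$ and all $(\partial^\alpha f_j)(u_j)$. By \eqref{formal}, it contains $x_j$, $x_{j+1}$ and all partial derivatives of either with respect to the other.

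Call the index $j$ \emph{transcendental} if the $j$-th tangency point is differentially transcendental. Among the pairs $a<c$ of transcendental indices for which $D_a$ and $D_c$ are proportional over $\F$, choose one with $c-a$ minimal. Such pairs exist, because one can take $c=a+n$. Let $b$ be the largest transcendental index smaller than $c$, so that $a\le b<c$. Put
\[
x=x_{b+1},\qquad x_c=G(x),\qquad \Gamma=(G')^{-1}G'',\qquad V=D_a.
\]
Since $D_cx_c=-\nu_c$ and $D_c\nu_c=0$, both $Vx_c$ and $V^2x_c$ are multiples of $\nu_c$. Therefore
\begin{equation}\label{straight}
Vx\wedge\big(V^2x+\Gamma(Vx,Vx)\big)=0.
\end{equation}
We show that this is impossible.

Let $\Omega$ be the $\F$-vector space of K\"ahler differentials of $\F$ over $\R(x)$, and let $\delta:\F\to\Omega$ be the universal derivation. The derivations $\partial_i$ with respect to the components of $x$ act on $\Omega$ by
\[
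\partial_i(g\,\delta h)=(\partial_ig)\,\delta h+g\,\delta(\partial_ih),
\]
see \cite{Jo}. Thus $\Omega$ is a left module over the ring $\cD=\F[\partial_1,\dots,\partial_m]$ of differential operators. The coordinate vector fields of $y_j$ are elements of $\cD$. Define
\[
\delta_jg=\delta g-\sum_{k=1}^m\frac{\partial g}{\partial y_{j,k}}\,\delta y_{j,k},
\qquad \theta_j=\delta_j\big(f_j(u_j)\big).
\]
One may think of $\theta_j$ as a variation of the $j$-th piece of the boundary.

\begin{lemma}\label{variation}
We have $D_j\theta_j=0$ and $\partial_{u_j}^\alpha\theta_j=\delta_j(\partial^\alpha f_j)$. For $k=j$ and for $k=j+1$, the components of $\delta y_j$ lie in $\spn(\delta x_k,\theta_j,\partial_{u_j}\theta_j)$, and
\[
\delta L_j\subset\spn(\delta x_k)+\cD\theta_j .
\]
\end{lemma}

\begin{proof}
Write $y=y_j$ and $g_l=\partial g/\partial y_l$. Since $\partial_ig=\sum_lg_l\,\partial_iy_l$, we get
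\[
\partial_i(\delta_jg)=\sum_l(\partial_iy_l)\,\delta g_l-\sum_l(\partial_ig_l)\,\delta y_l
=\sum_l(\partial_iy_l)\,\delta_jg_l .
\]
So $\delta_j$ commutes with each $\partial/\partial y_l$, which gives the first two formulas.

The derivation $\delta_j$ kills $y$. By \eqref{formal}, the vector $\delta_jx_k=\delta x_k-(\partial x_k/\partial y)\,\delta y$ therefore has components in $\spn(\theta_j,\partial_{u_j}\theta_j)$. The matrix $\partial x_k/\partial y$ is invertible, which proves the statement about $\delta y$. The last inclusion follows from $\delta_jL_j\subset\cD\theta_j$.
\end{proof}

For $\theta\in\Omega$, let $\Ch\theta\subset\overline{\F}^{\,m}$ be the common zero set of the principal symbols of the operators that annihilate $\theta$. This is the characteristic variety of the module $\cD\theta$. We use the following standard fact \cite[Appendix D]{HTT}. Over a filtered ring with commutative noetherian associated graded ring, the characteristic variety of a finitely generated module is the union of those of any submodule and of the quotient by it. It gives
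\[
\Ch\theta''\subset\Ch\theta\cup\Ch\theta'\qquad\text{for }\theta''\in\cD\theta+\cD\theta'.
\]
Let $H$ be the hyperplane on which the symbol of $D_b$ vanishes. As $H$ is irreducible,
\[
\cN=\{\theta\in\Omega:\ H\not\subset\Ch\theta\}
\]
is a $\cD$-submodule of $\Omega$.

\begin{lemma}\label{negligible}
If $a\le j<c$ and $j\ne b$, then $\theta_j\in\cN$. The elements $\partial_{u_b}^\alpha\theta_b$, for all multi-indices $\alpha$, are linearly independent modulo $\cN$.
\end{lemma}

\begin{proof}
If $D_j$ is not proportional to $D_b$, then $D_j\theta_j=0$ shows that $\theta_j\in\cN$. Otherwise $j$ is not transcendental, by the minimality of $c-a$. Take an equation $Q=0$ for $f_j$ with $Q$ of the least possible degree, and apply $\delta_j$ to it. We get $P\theta_j=0$, where
\[
P=\sum_\alpha\frac{\partial Q}{\partial(\partial^\alpha f_j)}\,\partial_{u_j}^\alpha\ne0 .
\]
The symbols of the fields $\partial_{u_j}$ are linear coordinates on $H$, so the symbol of $P$ does not vanish identically on $H$. Again $\theta_j\in\cN$.

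The components of $u_b$ and all $\partial^\alpha f_b$ are algebraically independent over $\R$. Their differentials are therefore linearly independent in $\Omega_{\F/\R}$. The kernel of $\Omega_{\F/\R}\to\Omega$ has dimension $m$. Hence the operators in $\F[\partial_{u_b}]$ that annihilate $\theta_b$ form a finite-dimensional space. This space is a left ideal, so it is zero.

An operator whose symbol is nonzero on $H$ is congruent modulo $\cD D_b$ to a nonzero element of $\F[\partial_{u_b}]$. So it does not annihilate $\theta_b$. Now suppose that $P\theta_b\in\cN$ with $0\ne P\in\F[\partial_{u_b}]$. Then $P'P\theta_b=0$ for some $P'$ whose symbol is nonzero on $H$. The symbol of $P'P$ is also nonzero on $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We drop the index $b$ from $f,u,t,y,z,\nu,\theta$. Put
\[
\Theta_r=\cN+\spn(\partial_u^\alpha\theta:\ |\alpha|\le r).
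\]
Let $A$ be the field generated by $\R(x)$ and $L_{b+1},\dots,L_{c-1}$. It contains the coefficients of $\Gamma$. Apply Lemma \ref{variation} successively, forwards and backwards from $\delta x=0$, and use Lemma \ref{negligible}. This gives
\begin{equation}\label{orders}
\delta A\subset\cN,\qquad \delta y\in\Theta_1^m,\qquad \delta L_j\subset\Theta_1\ \ (a\le j<b),\qquad
\delta(\partial^\alpha f)-\partial_u^\alpha\theta\in\Theta_1 .
\end{equation}

\emph{Case 1: $a<b$.} By minimality, $V$ is not proportional to $D_b$. Thus $Vu\ne0$, and $Vx$ is not proportional to $\nu=D_bx$. Let $A'$ be the field generated by $A$, $L_a,\dots,L_{b-1}$, $y$ and the derivatives of $f$ of order at most two. It contains $Vx_b$, $V^2x_b$, $Vy$ and $Vx$. By \eqref{orders}, $\delta A'\subset\Theta_2$.

Differentiate $x_b=z-t\nu$ twice along $V$ and solve for $V^2y$. The third derivatives of $f$ enter only through the vector
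\[
w=tJ\big(d^3f(Vu,Vu,\cdot),0\big).
\]
Since $x=2z-x_b$, we obtain
\[
V^2x=-2\,\frac{\partial z}{\partial x_b}\,w+(\text{a vector with components in }A').
\]
Regard $d^3f$ for a moment as a variable symmetric tensor. As $Vu\ne0$, the vector $w$ runs through a hyperplane complementary to $\nu$. The map $\partial z/\partial x_b$ has kernel $\F\nu$. Its image is the tangent hyperplane, which contains $\nu$. So the first term above takes the value $\nu$ for some value of the tensor, and $Vx\wedge\nu\ne0$.

It follows that some component of \eqref{straight} reads
\[
\sum_{|\alpha|=3}e_\alpha\,\partial^\alpha f=e_0,
\]
with coefficients in $A'$ and not all $e_\alpha$ zero. Applying $\delta$ gives $\sum_{|\alpha|=3} e_\alpha\partial_u^\alpha\theta\in\Theta_2$. This contradicts Lemma \ref{negligible}.

\emph{Case 2: $a=b$.} Now $Vx=\nu$ and $V^2x=0$, so \eqref{straight} says $\nu\wedge\Gamma(\nu,\nu)=0$.

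We have $z=x-t\nu$ and $\delta x=0$. So the span of the $m$ elements $\delta t$, $\delta(\partial f/\partial u_i)$ contains $\delta u$ and $\delta f$, and hence the $m$ elements $\theta$, $\partial_{u_i}\theta$. By Lemma \ref{negligible}, the $\delta(\partial f/\partial u_i)$ are linearly independent modulo $\cN$. Since $\delta A\subset\cN$, the $\partial f/\partial u_i$ are algebraically independent over $A$. Therefore the homogeneous polynomial map $w\mapsto w\wedge\Gamma(w,w)$ is identically zero.

This means that $\Gamma(w,w')=\ell(w)w'+\ell(w')w$ for a linear form $\ell$. The map $G$ is symplectic, so $\det G'=1$, and
\[
0=\operatorname{tr}\Gamma(w,\cdot)=(m+1)\,\ell(w).
\]
Thus $G$ is an affine symplectic map.

Since $D_a$ and $D_c$ are proportional, $G'\nu_a=\mu\nu_c$ for a power series $\mu$. By \eqref{formal},
\[
G(z_a)-z_c=-(\mu t_a+t_c)\,\nu_c .
\]
The form $\omega(\nu_c,\cdot)$ annihilates both $dG(z_a)$ and $dz_c$. Hence $(\mu t_a+t_c)\,\omega(\nu_c,d\nu_c)=0$. By strong convexity $\omega(\nu_c,d\nu_c)\ne0$. So $\mu=-t_c/t_a$ and $G(z_a)=z_c$. Differentiating the last identity twice, we get
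\[
\omega(\nu_a,d^2z_a)=\mu\,\omega(\nu_c,d^2z_c).
\]
At the given orbit, $\omega(\nu_j,d^2z_j)$ is a positive multiple of the pullback of the second fundamental form. It is therefore nonzero and positive semidefinite. But $\mu$ is negative there, a contradiction.
\end{proof}

\subsection{Pieces of analytic ovaloids}\label{pieces}

The next lemma serves both billiards. Let $A$ be a closed domain with nonempty smooth boundary in an analytic symplectic manifold. Let $v_A$ be the Hamiltonian vector field of a defining function of $A$ that is positive inside. Along $\partial A$ it is determined up to a positive factor.

Call a family of points $x(\eps)\in\Int A$, $\eps\to0^+$, \emph{forward} at $p\in\partial A$ if, in local coordinates,
\[
\dist(x(\eps),\partial A)\asymp\eps,\qquad
x(\eps)=p+c(\eps)\,v_A(p)+o(\sqrt\eps),\qquad 0\le c(\eps)=O(\sqrt\eps).
\]
Call it \emph{strictly forward} if moreover $c(\eps)\asymp\sqrt\eps$. Both notions are preserved by local symplectomorphisms that take one domain to another.

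A \emph{positive map} is a homeomorphism $A\to B$ between two such domains that restricts to an analytic symplectomorphism of the interiors and takes forward families to strictly forward ones.

\begin{lemma}\label{positive}
Let $W_1,\dots,W_n$ be connected analytic symplectic manifolds, and put $W_{n+1}=W_1$. Let $F_j:A_j\to B_j$ be positive maps, where $A_j\subset W_j$ and $B_j\subset W_{j+1}$. Write $x_{j+1}=F_j(x_j)$, and let $U_0$ be the open set of those $x_1$ for which $x_j\in\Int A_j$ for all $j\le n$. Then $F_n\circ\dots\circ F_1$ is not the identity on any nonempty open subset of $U_0$. Its fixed points in $U_0$ have Hausdorff dimension at most $\dim W_1-1$.
\end{lemma}

\begin{proof}
The second statement follows from the first by analyticity. If the first fails, then $x_{n+1}=x_1$ on a connected component $U$ of $U_0$. As $U\ne W_1$, the boundary $\partial U$ is nonempty. Each $x_j$ extends continuously to $\overline U$. For $p\in\partial U$, the set
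\[
I(p)=\{j\le n:\ x_j(p)\in\partial A_j\}
\]
is nonempty. Choose $p$ for which $I=I(p)$ has the fewest elements. For $p'\in\partial U$ near $p$, continuity gives $I(p')\subset I$, and therefore $I(p')=I$.

Let $i=\min I$. Near $p$ the map $x_i$ is a diffeomorphism. Choose a small neighborhood $O$ of $p$ in which $O^+=O\cap x_i^{-1}(\Int A_i)$ is a half-ball with base $O^0=O\cap x_i^{-1}(\partial A_i)$. The connected set $O^+$ meets $U$. It does not meet $\partial U$, because $i\in I(p')$ for all $p'\in O\cap\partial U$. Hence $O^+\subset U$ and $O^0\subset\partial U$. In particular,
\begin{equation}\label{together}
x_j(O^+)\subset\Int A_j,\qquad x_j(O^0)\subset\partial A_j\qquad\text{for all }j\in I.
\end{equation}

We claim that, for each $j\in I$, the map $x_j$ takes the germ of $O^+\cup O^0$ at $p$ homeomorphically onto the germ of $A_j$. This is clear for $j=i$. Suppose that it holds for $j$, and let $k$ be the next element of $I$. The map $F_{k-1}\circ\dots\circ F_{j+1}$, which is the identity if $k=j+1$, is a symplectomorphism on a full neighborhood of $x_{j+1}(p)$. By \eqref{together}, it takes $\partial B_j$ into $\partial A_k$ and $\Int B_j$ into $\Int A_k$ near this point. So it takes the germ of $B_j$ onto the germ of $A_k$. This proves the claim. It also shows that these intermediate maps preserve forward families.

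Now let $x_1(\eps)\in O^+$ be a smooth curve leaving $p$ transversally to $O^0$. Then $x_i(\eps)$ is forward, with $c=0$. By induction, $x_{j+1}(\eps)$ is strictly forward for every $j\in I$. The maps that follow the last index of $I$ are local diffeomorphisms, so
\[
|x_{n+1}(\eps)-p|\asymp\sqrt\eps .
\]
But $x_{n+1}(\eps)=x_1(\eps)=p+O(\eps)$, a contradiction.
\end{proof}

\begin{lemma}\label{outerpositive}
The outer billiard map about an analytic ovaloid is a positive map of the closed exterior.
\end{lemma}

\begin{proof}
We take $J\nabla\rho$ as the Hamiltonian field of $\rho$, so that $v_A=JN$. Let $x(\eps)=z-tJN_z$ be forward at $p$. Then $z\to p$ and $t\to0$. By strong convexity, the distances from both points $z\pm tJN_z$ to the ovaloid are comparable to $t^2$. Hence $t\asymp\sqrt\eps$, and the distance from $F(x(\eps))$ to the ovaloid is comparable to $\eps$. Finally, $F(x(\eps))=x(\eps)+2tJN_p+o(\sqrt\eps)$.
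\end{proof}

\begin{proof}[Proof of Theorem \ref{outerpieces}]
By \eqref{law}, each step of a periodic orbit is a step of the outer billiard about one of the given ovaloids. So each periodic point is a fixed point of one of countably many compositions of positive maps. Lemma \ref{positive} applies to each of them.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that all tangency points of an absolutely periodic orbit are oval. The outer billiard maps about the corresponding ovaloids have the same Taylor series as $F$ along the orbit. Their composition is analytic, so it is the identity on an open set. This contradicts Lemma \ref{positive} and proves (b).

A smooth function is flat at every density point of its zero set. Indeed, otherwise its lowest Taylor term would keep it nonzero in a small open cone with vertex at that point. By Lebesgue's density theorem, almost every $n$-periodic point is therefore absolutely periodic. By (a) and (b), its orbit touches $\partial X$ at a point that is differentially algebraic and not oval. If such points form a null set, then so do these orbits, since the maps $x_1\mapsto z_j$ are submersions.
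\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
Let a strongly convex body be given locally by $v\le f(u)$, and let $h$ be its support function. Then $g(p)=h(p,1)$ is the Legendre transform $\max_u(p\cdot u+f(u))$. For $r\ge2$ this transform acts birationally on $r$-jets. So $f$ satisfies an algebraic differential equation if and only if $g$ does.

Consider the Banach space of real even functions on the sphere that extend to bounded holomorphic functions on a fixed small complex neighborhood. It maps onto every space of finite jets at a point. By Baire's theorem it contains a support function $h_B$, as close to $1$ as we wish, for which the Taylor coefficients of $g_B=h_B(\cdot,1)$ at $0$ are algebraically independent over $\mathbb Q$.

Suppose that $g_B$ satisfies an equation of order $r$ and degree $k$. The existence of such an equation means that finitely many monomials in the jet of $g_B$ are linearly dependent. This is expressed by the vanishing of minors, which are polynomials over $\mathbb Q$ in the Taylor coefficients. These polynomials must then be zero, so every power series satisfies some equation of order at most $r$ and degree at most $k$. That is false, because a polynomial can have arbitrarily prescribed $r$-jets at any finite set of points. By analyticity and central symmetry, $B$ is differentially transcendental at every point whose normal is off the equator.

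The series that satisfy an algebraic differential equation form a real vector space \cite[Chapter II]{Ko}, and $h_{X+\tau B}=h_X+\tau h_B$. Let $E_\tau$ be the set of normals off the equator at which $X+\tau B$ is differentially algebraic. These sets are pairwise disjoint, and the description by minors shows that they are measurable. So all but countably many of them are null, and Theorem \ref{main} applies.
\end{proof}

\subsection{Reinhardt domains}

A body in $\mathbb C^d$ is a \emph{Reinhardt domain} if it is invariant under the torus of rotations of the separate coordinates. Its boundary is everywhere differentially algebraic and need not be oval, so it calls for a different argument.

\begin{proposition}\label{reinhardt}
Let $X$ be a smooth strongly convex Reinhardt domain. For each $n$ and each $z\in\partial X$, the $n$-periodic points on the ray $\{z-tJN_z:\ t>0\}$ are isolated. In particular, the periodic points have measure zero.
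\end{proposition}

\begin{proof}
Let $x=z-tJN_z$ and $y=F(x)$. For the $k$-th complex coordinates,
\[
|y^k|^2-|x^k|^2=4t\langle z^k,JN^k_z\rangle=0,
\]
because the rotation of this coordinate preserves $\partial X$. So $y$ lies in the torus orbit of $x$. Since $F$ commutes with the torus, the function $S(x)=\omega(x,F(x))=2t\langle z,N_z\rangle$ is $F$-invariant.

The tangency condition $\omega(y-x,dx+dy)=0$ gives $dS=\omega(y,dy)-\omega(x,dx)$. Summing along an orbit, we get
\[
n\,dS=\omega(x_{n+1},dx_{n+1})-\omega(x_1,dx_1).
\]
If $n$-periodic points accumulate at a point of the ray, then the right side vanishes there on $\partial/\partial t$. However, $\partial S/\partial t=2\langle z,N_z\rangle>0$, since the origin is interior to $X$. The last statement follows by Fubini's theorem.
\end{proof}

It is asked in \cite{Sh} whether all trajectories through one boundary point can be periodic. For Reinhardt domains the answer is thus negative.

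\subsection{Example of an open set of 3-periodic orbits without convexity}\label{ex3}

In $\R^4$ with Darboux coordinates $(q_1,q_2,p_1,p_2)$, put $a=p_2-q_1^2$ and $b=p_1-2q_1q_2$. Consider the hypersurface
\[
M=\{a=-3\sigma^2,\ b=2\sigma^3:\ \sigma\ne0\},
\]
which is the smooth part of $\{4a^3+27b^2=0\}$. Its conormal is $db+\sigma\,da$, so its characteristic direction is
\[
\xi=(1,\ \sigma,\ 2q_2+2\sigma q_1,\ 2q_1).
\]
Its second fundamental form is proportional to $4\,dq_1dq_2+2\sigma\,dq_1^2+6\sigma\,d\sigma^2$, which is nondegenerate and indefinite.

Take a point at which $s^3+as+b$ has three distinct nonzero real roots $s_1,s_2,s_3$. For two of these roots $s,s'$, put $t=s'-s$ and $\sigma=(s+s')/2$. The third root is $-2\sigma$, so $a=-3\sigma^2-t^2/4$ and $b=2\sigma^3-\sigma t^2/2$. Move the point by adding
\[
(t,\sigma t)=\big(s'-s,\ (s'^2-s^2)/2\big)
\]
to $(q_1,q_2)$ and keeping $a$ and $b$ fixed. At the midpoint of the resulting segment, these two functions take the values $a+t^2/4$ and $b+\sigma t^2/2$. So the midpoint lies on $M$. The displacement equals $t\xi$, with $\xi$ evaluated at the midpoint. Thus the move is an outer billiard reflection in $M$.

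The three moves $s_1\to s_2\to s_3\to s_1$ return the point to its place, and we get an open set of 3-periodic points. So convexity in \cite{Th1,Th2} cannot be replaced by nondegeneracy of the curvature near the orbit.

\section{Ivrii's conjecture for symplectic billiards}

The phase space of the symplectic billiard \cite{AT} consists of the pairs $(x,y)$ of points of $\partial X$ with $\omega(N_x,N_y)>0$. For such a pair, the line through $x$ with direction $JN_y$ enters $X$ at $x$ and leaves it at a point $z$. The billiard map sends $(x,y)$ to $(y,z)$.

\subsection{Pieces of analytic ovaloids}

For an analytic ovaloid $M$, let $W(M)$ be the space of pairs $(x,\ell)$, where $x\in M$ and $\ell$ is a line with direction $JN_x$. We identify $W(M)$ with $T^*M$ by sending $\ell$ to the covector $\eta=\omega(\cdot,p)|_{T_xM}$, where $p$ is any point of $\ell$. Our sign convention is that the Hamiltonian field of $\rho$ projects to the vector $\partial\rho/\partial\eta\in T_xM$.

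Let $M$ and $M'$ be two analytic ovaloids. On $M\times M'$ put $s=\omega(N_x,N_y)$ and
\[
\pi(x,y)=(x,\ y+\R JN_x)\in W(M),\qquad \pi'(x,y)=(y,\ x+\R JN_y)\in W(M').
\]
The condition $s\ge0$ says that $y$ is the last point of $M'$ on the first line. It also says that $x$ is the first point of $M$ on the second line. So $\pi$ and $\pi'$ map $\{s\ge0\}$ homeomorphically onto the domains
\[
A=\{(x,\ell):\ \ell\cap M'\ne\emptyset\},\qquad B=\{(y,\ell):\ \ell\cap M\ne\emptyset\}.
\]
In each fiber, $\pi$ and $\pi'$ are parallel projections of a strongly convex hypersurface. Hence they map $\{s>0\}$ by analytic diffeomorphisms onto the interiors, and $\Sigma=\{s=0\}$ by diffeomorphisms onto the boundaries. Near $\Sigma$, the distance from the image of a point to the boundary is comparable to $s^2$.

\begin{lemma}\label{symplpositive}
The map $F_{M,M'}=\pi'\circ\pi^{-1}:A\to B$ is positive.
\end{lemma}

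\begin{proof}
The Liouville forms pull back to $\omega(dx,y)$ and $\omega(dy,x)$. Their difference is the differential of $\omega(x,y)$, so the map is symplectic.

At a point $(x,y)\in\Sigma$, the kernel of $d\pi$ is spanned by $(0,JN_x)$, and the kernel of $d\pi'$ by $(JN_y,0)$. By strong convexity,
\[
\alpha=ds(0,JN_x)=\langle JN_x,dN_y(JN_x)\rangle>0,\qquad
\beta=-ds(JN_y,0)=\langle JN_y,dN_x(JN_y)\rangle>0 .
\]
Put $k=(0,JN_x)/\alpha$ and $k'=(JN_y,0)/\beta$. Then $k+k'$ is tangent to $\Sigma$. It lies in the kernel of the common pullback of the two symplectic forms, since both $k$ and $k'$ do. So $v=d\pi(k+k')$ and $v'=d\pi'(k+k')$ are characteristic vectors of $\partial A$ and $\partial B$. Their projections to $M$ and $M'$ are $JN_y/\beta$ and $JN_x/\alpha$.

Along the fiber over $x$, a defining function of $A$ agrees to first order with a positive multiple of
\[
-\langle N_y,p-y\rangle=\eta(JN_y)+\mathrm{const}.
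\]
So $v_A$ projects to a positive multiple of $JN_y$. In the same way, $v_B$ projects to a positive multiple of $JN_x$. We may therefore take $v_A=v$ and $v_B=v'$.

Take a forward family at $\pi(x,y)$, with coefficient $c(\eps)$, and lift it to $\{s>0\}$. Then $s\asymp\sqrt\eps$. Use local coordinates centered at $(x,y)$, one of which is $s$, and write the lift as $\Delta+sk$ with $\Delta$ tangent to $\Sigma$. Since $d\pi$ kills $k$ and is injective on $T\Sigma$, we have $\Delta=c\,(k+k')+o(\sqrt\eps)$. The lift is thus
\[
(c+s)(k+k')-sk'+o(\sqrt\eps).
\]
Its image under $\pi'$ is $\pi'(x,y)+(c+s)v'+o(\sqrt\eps)$, at a distance from $\partial B$ comparable to $s^2\asymp\eps$. This family is strictly forward.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sympl}]
Let $x_1,\dots,x_n$ be the vertices of a periodic orbit. Suppose that each $x_j$ lies on an analytic ovaloid $M_j$ that has the same outer normal there as $X$. Let $\ell_j$ be the line through $x_{j-1}$ and $x_{j+1}$. By the reflection law, $(x_j,\ell_j)\in W(M_j)$. This pair is interior to the domain of $F_{M_j,M_{j+1}}$, which maps it to $(x_{j+1},\ell_{j+1})$. So $\pi(x_1,x_2)$ is a fixed point of
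\[
F_{M_n,M_1}\circ\dots\circ F_{M_1,M_2}.
\]
By Lemmas \ref{positive} and \ref{symplpositive}, these fixed points have Hausdorff dimension at most $4d-3$. The map $\pi$ is a diffeomorphism on $\{s>0\}$, and a piecewise oval body gives only countably many sequences $M_1,\dots,M_n$. This proves the first statement.

For the second, suppose that the orbit is absolutely periodic and that each $M_j$ has contact of infinite order with $\partial X$ at $x_j$. Then the composition above has the Taylor series of the identity. Being analytic, it is the identity on an open set, contrary to Lemma \ref{positive}.
\end{proof}

\subsection{Example of an open set of 8-periodic orbits on parabolas}\label{ex8}

Put $(A_1,\dots,A_8)=(1,2,1,2,6,3,6,3)$, with indices taken modulo 8. Since $A_1A_3A_5A_7=A_2A_4A_6A_8$, there are numbers $c_j$ with $c_jc_{j+1}=1/A_j$. Consider points on eight parabolas:
\[
x_j=(\xi_j,\ c_j\xi_j^2)\quad(j\text{ odd}),\qquad x_j=(c_j\xi_j^2,\ \xi_j)\quad(j\text{ even}),\qquad \xi_j\ne0 .
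\]
Put $u_j=\xi_j\xi_{j+1}$. The chord $x_{j+1}-x_{j-1}$ is parallel to the tangent at $x_j$ exactly when
\[
u_{j-1}-2u_{j-1}^2/A_{j-1}=u_j-2u_j^2/A_j .
\]

Fix $I\in(0,1/8)$. For each $A\in\{1,2,3,6\}$, the equation $u-2u^2/A=I$ has two real roots, with sum $A/2$ and product $IA/2$. Assign them to the two indices $j$ with $A_j=A$. Then
\[
u_1u_3u_5u_7=\tfrac32I^2=u_2u_4u_6u_8,
\]
so the equations $\xi_j\xi_{j+1}=u_j$ can be solved for every $\xi_1\ne0$. We obtain a family of 8-periodic orbits with two parameters, $\xi_1$ and $I$. Each of these octagons has signed area
\[
\frac12\sum_j(-1)^{j+1}\Big(u_j-\frac{u_j^2}{A_j}\Big)=\frac14\sum_j(-1)^{j+1}(u_j+I)=\frac14 .
\]

Thus neither nonzero curvature nor nonzero area excludes an open family of periodic orbits. The family cannot be realized in a strongly convex table. To see this, orient each parabola so that its curvature is positive. The determinant of the tangent vectors at $x_j$ and $x_{j+1}$ then has the sign of $(-1)^{j+1}(4u_j-A_j)$. This sign is different for $j=1$ and $j=3$, whereas it is constant along an orbit in a convex table.

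\begin{question}
Can a strongly convex table have an open set of periodic outer or symplectic billiard orbits that reflect in algebraic pieces of its boundary? By the results above, at least one of these pieces would not extend to an analytic ovaloid.
\end{question}

\end{document}
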